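# A short proof of the block classification for Cherednik and Hecke algebras of type G(r,p,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wada classified the blocks of category $\mathcal O$ and of the Hecke algebra of type $G(r,p,n)$, starting from the Lyle–Mathas theorem for $G(r,1,n)$. We replace his deduction by a half-page orbit count. We also prove the case $G(r,1,n)$ directly, using a trace computation on differential forms and an exchange of beads on an abacus. The proof covers all of Wada's parameters, including $q=1$. It quotes only the foundations of category $\mathcal O$ and the ordinary character theory of these groups.

## 1. The theorem

Let $W\subset GL(V)$ be a finite complex reflection group and $c$ a conjugation-invariant complex function on its reflections. The rational Cherednik algebra $\mathcal H(W)$ is the quotient of $T(V\oplus V^*)\rtimes W$ by the relations
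$$[x,x']=[y,y']=0,\qquad [y,x]=x(y)-\sum_s c_s\,(x-sx)(y)\,s\qquad(x,x'\in V^*,\ y,y'\in V).$$
Its category $\mathcal O(W)$ has standard modules $\Delta(E)$, with simple heads $L(E)$, for $E\in\operatorname{Irr}W$. The functor $\mathrm{KZ}$ maps $\mathcal O(W)$ to modules over the Hecke algebra $\mathscr H(W)$. Put $S(E)=\mathrm{KZ}(\Delta(E))$.

**Groups and parameters.** Let $G=G(r,1,n)$ act on $V^*=\mathbb C^n$ by monomial matrices whose nonzero entries are $r$-th roots of unity. For $p\mid r$, let $G_p=G(r,p,n)$ be the normal subgroup where the product of these entries is an $(r/p)$-th root of unity.

As in [W], the parameter $c$ of $G_p$ takes one value $h$ on all non-diagonal reflections. Extend $c$ by zero to the other reflections of $G$. Let $c_\zeta$ be its value on the diagonal reflections with an entry $\zeta\ne1$. For $a\in\mathbb Z/r$ put
$$\gamma_a=\frac1r\sum_{\zeta\neq1}c_\zeta\zeta^a,\qquad Q_a=\exp\big(2\pi\sqrt{-1}\,(\gamma_a+a/r)\big),\qquad q=\exp(2\pi\sqrt{-1}\,h).$$
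The numbers $q,Q_a$ are the parameters of the Ariki–Koike algebra $\mathscr H(G)$. They satisfy $Q_{a+r/p}=\exp(2\pi\sqrt{-1}/p)\,Q_a$.

**Labels.** The irreducible representations $E_\lambda$ of $G$ are labelled by the multipartitions $\lambda=(\lambda^a)_{a\in\mathbb Z/r}$ of $n$. A *shift* translates the indices $a$ by a multiple of $r/p$. The shifts form a cyclic group of order $p$. Let $d_\lambda$ be the order of the stabilizer of $\lambda$ in this group. The restriction of $E_\lambda$ to $G_p$ has $d_\lambda$ irreducible constituents, written $\lambda\langle i\rangle$ with $i$ taken modulo $d_\lambda$.

**Residues.** The box in row $i$ and column $j$ of $\lambda^a$ has *content* $j-i$. Its *residue* is

- $Q_aq^{j-i}$, if $q\ne1$;
- $(j-i,Q_a)$, if $q=1$ and $Q_a\neq Q_b$ for all $b\ne a$;
- $Q_a$, otherwise.

Write $\lambda\sim_R\mu$ if $\lambda$ and $\mu$ have the same multiset of residues. Shifts preserve this relation. So we obtain an equivalence relation by writing $\lambda\approx\mu$ when $\lambda\sim_R\mu'$ for some shift $\mu'$ of $\mu$. Let $\Gamma$ be the set of multipartitions that are alone in their $\sim_R$-class.

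Wada normalizes $Q_0$ to $1$, which does not affect $\sim_R$. He also numbers the components differently: his component $bp+j+1$ is our component $b+jr/p$, for $0\le b<r/p$ and $0\le j<p$.

**Theorem 1** (Wada [W]).

1. *If $\lambda\in\Gamma$, then each $\Delta(\lambda\langle i\rangle)$ is simple and forms a block of $\mathcal O(G_p)$ by itself. Likewise each $S(\lambda\langle i\rangle)$ is simple and forms a block of $\mathscr H(G_p)$ by itself.*
2. *If $\lambda,\mu\notin\Gamma$, then for all $i,j$ the following are equivalent:*
   - *$\Delta(\lambda\langle i\rangle)$ and $\Delta(\mu\langle j\rangle)$ lie in the same block;*
   - *$S(\lambda\langle i\rangle)$ and $S(\mu\langle j\rangle)$ lie in the same block;*
   - *$\lambda\approx\mu$.*

### Previous proofs

Lyle and Mathas [LM] classified the blocks of $\mathscr H(G)$. They use cyclotomic $q$-Schur algebras, the James–Mathas sum formula [JM], and Fayers' work on core blocks. For $q\ne1$, their theorem also follows from the recent proof of the center conjecture by Hu, Mathas, Shi and Webster [HMSW], which uses quiver varieties. Those results hold over any field, whereas Theorem 1 is a statement over $\mathbb C$.

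The only proof of Theorem 1 for general $p$ that I know is Wada's. Besides [LM], it uses Ariki's classification of simple $\mathscr H(G)$-modules and the Genet–Jacon description of their restrictions. It compares decomposition numbers through a modular system. It then finds a multipartition with trivial stabilizer by a case analysis on $p$, and inducts along a chain of Specht modules.

### What is new

- **The descent from $G$ to $G_p$ (§3).** The blocks lying under a block of $G$ form one orbit, whose size divides two coprime numbers. For a reader who grants the case $G(r,1,n)$, which Wada obtains from [LM], this is the entire proof.
- **A block criterion for every complex reflection group (§4).** It comes from a Jantzen sum formula, which we prove by differentiating one identity and taking a supertrace. I have not found this formula in the literature in this generality.
- **A direct proof for $G(r,1,n)$ (§5).** The criterion reduces this case to rim-hook combinatorics, which one extremal choice settles.

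Thus neither [LM] nor any lemma of [W] is assumed. No Schur algebras, cellular bases, modular systems or classification of simple Hecke modules occur.

Several ideas are borrowed. The deformed de Rham complex, its homotopy formula and the intertwiner in §4 are those of Dunkl and Opdam [DO], who treat the polynomial representation. The passage from a sum formula to blocks follows [LM, Proposition 2.9]. The exchange in §5 is modelled on Ryser's theorem on $0$–$1$ matrices [R]. Clifford-theoretic arguments like that of §3 were used for Rouquier and Calogero–Moser families in [C] and [B]. Moving a rim hook to break the shift symmetry is Wada's idea.

## 2. Standard facts

Let $z=\sum_s c_ss$. This central element of $\mathbb CW$ acts on $E\in\operatorname{Irr}W$ by a scalar $z_E$. Write $\chi_E$ for the character of $E$.

**(F1) Category $\mathcal O$** [GGOR, §§2–3]. We have $\mathcal H(W)=\mathbb C[V]\otimes\mathbb CW\otimes\operatorname{Sym}V$ and $\Delta(E)=\mathbb C[V]\otimes E$, with
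$$y(f\otimes v)=\partial_yf\otimes v-\sum_sc_s\,\alpha_s(y)\,\frac{f-sf}{\alpha_s}\otimes sv.\tag{1}$$
Here $\alpha_s\in V^*$ defines the hyperplane of $s$.

The element $\sum_j x_jy_j-z$, formed with dual bases, acts in degree $k$ by $k-z_E$. So submodules of $\Delta(E)$ are graded, and a composition factor $L(F)$ begins in degree $z_E-z_F$. The maximal proper submodule is
$$\operatorname{rad}\Delta(E)=\{m:\ um\text{ has zero constant term for all }u\in\operatorname{Sym}V\}.\tag{2}$$

Objects of $\mathcal O(W)$ have finite length, and the classes $[\Delta(E)]$ form a basis of the Grothendieck group. The projective cover of $L(F)$ has a standard filtration in which $\Delta(E)$ occurs $[\Delta(E):L(F)]$ times. Hence the blocks, viewed as subsets of $\operatorname{Irr}W$, are the classes of the equivalence relation generated by $[\Delta(E):L(F)]\ne0$. A block with one element is semisimple.

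**(F2) The KZ functor** [GGOR, Theorem 5.14 and Corollary 5.18]. It is an exact quotient functor onto the finite-dimensional $\mathscr H(W)$-modules, and it induces a bijection on blocks. Also $\dim S(E)=\dim E\neq0$.

**(F3) Characters of $G$ and $G_p$** (see [S, §§4 and 6]). The module $E_\lambda$ is induced from $\prod_aG(r,1,|\lambda^a|)$. The $a$-th factor acts by the symmetric group representation $\lambda^a$, twisted by the $a$-th power of the product of the nonzero entries.

The constituents $\lambda\langle i\rangle$ occur with multiplicity one and form a single $G$-orbit, of size $d_\lambda$. The orbits for $\lambda$ and $\mu$ coincide if $\mu$ is a shift of $\lambda$, and are disjoint otherwise.

Frobenius' content formula gives
$$z_\lambda=r\sum_a\sum_{(i,j)\in\lambda^a}\big(h(j-i)+\gamma_a\big).\tag{3}$$
Indeed, on the inducing subspace, the $r$ reflections exchanging two coordinates sum to $r$ times the transposition if the coordinates belong to the same factor, and to $0$ otherwise.

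Finally, we use the Murnaghan–Nakayama rule. Suppose $w\in G$ is the direct sum of $w'\in G(r,1,n-l)$ and an $l$-cycle whose nonzero entries have product $\zeta$. Then
$$\chi_\lambda(w)=\sum_\nu\operatorname{sgn}(\lambda/\nu)\,\zeta^{a}\,\chi_\nu(w').\tag{4}$$
The sum is over all $\nu$ such that $\lambda/\nu$ is a rim hook of length $l$. The exponent $a$ is the component containing the hook, and $\operatorname{sgn}(\lambda/\nu)=(-1)^{\text{leg length}}$.

## 3. Descent from G(r,1,n) to G(r,p,n)

The following proposition is proved in §§4–5, independently of this section.

**Proposition 2.** *The blocks of $\mathcal O(G)$ are the $\sim_R$-classes. A class with more than one element contains two distinct multipartitions that differ by moving one rim hook.*

**Proof of Theorem 1.** By (F2), it suffices to treat $\mathcal O(G_p)$. Since $c$ vanishes outside $G_p$, formula (1) is the same for both groups. So (1) and (2) show that, on restriction to $\mathcal H(G_p)\subset\mathcal H(G)$,
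$$\Delta(\lambda)=\bigoplus_i\Delta(\lambda\langle i\rangle),\qquad L(\lambda)=\bigoplus_iL(\lambda\langle i\rangle).\tag{5}$$

If $L(F)$ occurs in $\Delta(\lambda\langle i\rangle)$, then by (5) we have $F=\mu\langle j\rangle$ for some $L(\mu)$ occurring in $\Delta(\lambda)$. By Proposition 2, $\mu\sim_R\lambda$. Hence $\lambda\langle i\rangle$ and $\mu\langle j\rangle$ can lie in the same block only if $\lambda\approx\mu$.

Suppose $\lambda\in\Gamma$. Then the block of $\lambda\langle i\rangle$ contains only labels of the form $\lambda\langle j\rangle$. The module $\Delta(\lambda)$ is simple, so all $\Delta(\lambda\langle j\rangle)$ are simple by (5). Therefore each is alone in its block. This proves part 1.

For any $\lambda$, let $\Omega_\lambda$ be the set of blocks containing some $\lambda\langle i\rangle$. Conjugation by $G$ preserves $\mathcal H(G_p)$, and permutes its standard modules as it permutes their labels. Thus $\Omega_\lambda$ is an equivariant image of a $G$-orbit of size $d_\lambda$, and
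$$|\Omega_\lambda|\ \text{ divides }\ d_\lambda .$$
If $L(\mu)$ occurs in $\Delta(\lambda)$, then by (5) the orbits $\Omega_\lambda$ and $\Omega_\mu$ meet, so they coincide. Shifting $\lambda$ does not change $\Omega_\lambda$ either. By Proposition 2, $\Omega_\lambda$ depends only on the $\approx$-class of $\lambda$.

Now let $\lambda\notin\Gamma$. Choose $\alpha\ne\beta$ in its $\sim_R$-class that differ by moving one rim hook. Either they differ in exactly one component, or exactly one component of $\beta$ has fewer boxes than the corresponding component of $\alpha$. A shift fixing both $\alpha$ and $\beta$ must fix the index of that component, so it is trivial.

Subgroups of a cyclic group that intersect trivially have coprime orders. So $|\Omega_\lambda|$ divides $\gcd(d_\alpha,d_\beta)=1$. Hence all $\mu\langle j\rangle$ with $\mu\approx\lambda$ lie in one block. This proves part 2. ∎

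## 4. Blocks for an arbitrary reflection group

For $k\in\mathbb Z$, let $\psi_k(w)=\operatorname{tr}(w^k\mid V^*)$. For $E,F\in\operatorname{Irr}W$ define
$$J(E,F)=\begin{cases}\langle\psi_k\chi_E,\chi_F\rangle&\text{if }k=z_E-z_F\text{ is an integer},\\0&\text{otherwise.}\end{cases}$$
Since $\psi_{-k}=\overline{\psi_k}$, the relation $J(E,F)\ne0$ is symmetric. Since $\psi_0$ is constant, $J(E,F)=0$ when $E\ne F$ and $z_E=z_F$.

**Lemma 3** (sum formula). *For each $E$ there is a module $M\in\mathcal O(W)$, with the same set of composition factors as $\operatorname{rad}\Delta(E)$, such that*
$$[M]=\sum_{F:\ z_E-z_F\in\mathbb Z_{>0}}J(E,F)\,[\Delta(F)].$$

**Proof.** *Step 1: the Jantzen filtration.* View $\Delta=\Delta(E)$ as the space of polynomial maps $V\to E$. On $\Delta[\varepsilon]$ put $y_\varepsilon=y+\varepsilon\partial_y$. This is $1+\varepsilon$ times the operator (1) for the parameter $c/(1+\varepsilon)$. So the $y_\varepsilon$ commute with each other, and $[y_\varepsilon,x]\in\mathbb C[\varepsilon]W$.

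Define a $\mathbb C[\varepsilon]$-linear endomorphism $\phi$ of $\Delta[\varepsilon]$ by
$$(\phi m)(y)=y_\varepsilon^{\,k}m/k!\qquad(m\in\Delta_k,\ y\in V).$$
It preserves degrees, commutes with $W$, and satisfies $\phi\, y_\varepsilon=\partial_y\,\phi$. On $\Delta_k$ its leading term in $\varepsilon$ is $\varepsilon^k\,\mathrm{id}$, so it is invertible over $\mathbb C(\varepsilon)$. Put
$$\Delta^j=\{m|_{\varepsilon=0}:\ m\in\Delta[\varepsilon],\ \phi m\equiv0 \bmod\varepsilon^j\}.$$

By polarization, $\phi m\equiv0\bmod\varepsilon^j$ means that the constant term of $um$ is divisible by $\varepsilon^j$ for every word $u$ in the $y_\varepsilon$. By the commutation relations, the same then holds for every word in the operators $x,w,y_\varepsilon$. Hence $\Delta^j$ is a submodule of $\Delta$, and $\Delta^1=\operatorname{rad}\Delta$ by (2).

The $\Delta^j$ decrease and have zero intersection, so they vanish for large $j$ by finite length. Take $M=\bigoplus_{j\ge1}\Delta^j$. By (F1), $[M]=\sum m_F[\Delta(F)]$, summed over the $F$ with $z_E-z_F\in\mathbb Z_{>0}$. Fix such an $F$ and put $k=z_E-z_F$. We must show that $m_F=J(E,F)$.

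*Step 2: $m_F$ is a residue.* The graded character of $M$ at $w\in W$ is
$$\sum_{F'} m_{F'}\,t^{z_E-z_{F'}}\chi_{F'}(w)\big/\det(1-tw\mid V^*).$$
Multiply by $\det(1-tw\mid V^*)=\sum_i(-t)^i\operatorname{tr}(w\mid\Lambda^iV^*)$ and take the coefficient of $t^k\chi_F$. This gives
$$m_F=\sum_i(-1)^i\dim\operatorname{Hom}_W(F,\,M_{k-i}\otimes\Lambda^iV^*).$$

Put $K^i=\operatorname{Hom}_W(F,\Delta_{k-i}\otimes\Lambda^iV^*)$. By the Smith normal form, the $i$-th dimension above is the order of vanishing of $\det(\phi\mid K^i)$ at $\varepsilon=0$. That order is the residue of the logarithmic derivative $\operatorname{tr}(A\mid K^i)$, where $A=\phi^{-1}\,\partial\phi/\partial\varepsilon$. Writing $\operatorname{str}=\sum_i(-1)^i\operatorname{tr}(\,\cdot\mid K^i)$, we obtain
$$m_F=\operatorname{Res}_{\varepsilon=0}\operatorname{str}A.\tag{6}$$

*Step 3: the supertrace.* The space $\Delta\otimes\Lambda V^*$ consists of the $E$-valued polynomial differential forms on $V$. It carries three $W$-equivariant operators: the de Rham differential $\mathrm d$, contraction $\iota$ with the Euler vector field, and
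$$D=\sum_j\mathrm dx_j\wedge(y_j)_\varepsilon=\phi^{-1}\mathrm d\,\phi.$$
They preserve total degree, so they act on $K=\bigoplus_i K^i$.

For a constant form $\eta$ we have $\mathrm d\alpha_s\wedge s\eta=\mathrm d\alpha_s\wedge\eta$. So (1) gives
$$D(\omega\otimes v)=(1+\varepsilon)\,\mathrm d\omega\otimes v-\sum_sc_s\,\frac{\mathrm d\alpha_s}{\alpha_s}\wedge(\omega-s\omega)\otimes sv.$$
In total degree $k$ we have $\iota\mathrm d+\mathrm d\iota=k$. Also $\iota(\mathrm d\alpha_s/\alpha_s)=1$. Hence $\iota D+D\iota$ sends $\omega\otimes v$ to $(1+\varepsilon)k\,\omega\otimes v-\sum_s c_s(\omega-s\omega)\otimes sv$. On $K$ this says
$$\iota D+D\iota=(1+\varepsilon)k-z_E+z_F=\varepsilon k.$$

Differentiating $D=\phi^{-1}\mathrm d\,\phi$ with respect to $\varepsilon$ gives $\mathrm d=DA-AD$. Exchanging two odd operators changes the sign of a supertrace, so
$$\operatorname{str}(\iota\mathrm d)=\operatorname{str}(\iota DA)-\operatorname{str}(\iota AD)=\operatorname{str}\big((\iota D+D\iota)A\big)=\varepsilon k\operatorname{str}A.$$
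The left side does not depend on $\varepsilon$. By (6), $m_F=\operatorname{str}(\iota\mathrm d)/k$.

Put $\tau_i=\operatorname{tr}(\iota\mathrm d\mid K^i)$. From $\iota\mathrm d+\mathrm d\iota=k$ we get $\tau_i+\tau_{i-1}=k\dim K^i$. Therefore
$$m_F=\frac1k\sum_i(-1)^i\tau_i=\sum_i(-1)^{i-1}\,i\dim K^i=\langle\psi_k\chi_E,\chi_F\rangle.$$
The last equality is Newton's identity $\sum_i(-1)^{i-1}i\,e_ih_{k-i}=p_k$ for symmetric functions, applied to the eigenvalues of $w$ on $V^*$. ∎

**Corollary 4.** *The blocks of $\mathcal O(W)$ are the classes of the equivalence relation generated by $J(E,F)\ne0$.*

**Proof.** The module $M$ lies in the block of $E$, so only standard modules of that block occur in $[M]$. With the symmetry noted above, this shows that $E$ and $F$ lie in the same block whenever $J(E,F)\ne0$.

Conversely, let $L(F')$ occur in $\Delta(E)$, with $F'\ne E$. Then it occurs in $M$, hence in some $\Delta(F)$ with $J(E,F)\ne0$ and $z_E-z_F>0$. By induction on the integer $z_E-z_{F'}$, the labels $F$ and $F'$ are equivalent. So $E$ and $F'$ are equivalent. ∎

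## 5. Proof of Proposition 2

We use the abacus. A *position* is a pair $(a,x)\in\mathbb Z/r\times\mathbb Z$. It lies in component $a$ and has *colour* $Q_aq^x$. A multipartition $\lambda$ has *beads* at the positions $(a,\lambda^a_i-i)$ for $i\ge1$, and *gaps* elsewhere.

Adding a rim hook of length $l$ means moving a bead from some $(a,x)$ up to a gap $(a,x+l)$. The new boxes have contents $x+1,\dots,x+l$. We call $Q_aq^x$ the *colour of the hook*.

### 5.1. The coefficients

**Lemma 5.** *We have*
$$J(\lambda,\mu)=\sum_\nu\operatorname{sgn}(\lambda/\nu)\operatorname{sgn}(\mu/\nu),$$
*summed over all $\nu$ such that $\lambda/\nu$ and $\mu/\nu$ are rim hooks of the same colour.*

**Proof.** Put $k=z_\lambda-z_\mu$. Suppose $\lambda/\nu$ and $\mu/\nu$ are rim hooks of length $l$, obtained by raising beads of $\nu$ at $(a,x)$ and $(b,y)$. By (3), $k=lr\big(h(x-y)+\gamma_a-\gamma_b\big)$. So the two hooks have the same colour exactly when
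$$k/l\in b-a+r\mathbb Z.\tag{7}$$
In particular, both sides of the lemma vanish if $k\notin\mathbb Z$.

Let $k\in\mathbb Z$. An $l$-cycle of $w$ with product $\zeta$ contributes $l\zeta^{k/l}$ to $\psi_k(w)$ if $l\mid k$, and $0$ otherwise. The number of possible $l$-cycles with product $\zeta$ is
$$\binom nl(l-1)!\,r^{l-1}=\frac{|G|}{lr\,|G(r,1,n-l)|}.$$
Compute $\langle\psi_k\chi_\lambda,\chi_\mu\rangle$ by summing over this cycle and over the remaining part $w'$ of $w$. By (4) and the orthogonality of the $\chi_\nu$,
$$J(\lambda,\mu)=\sum_{l\mid k}\ \sum_\nu\operatorname{sgn}(\lambda/\nu)\operatorname{sgn}(\mu/\nu)\cdot\frac1r\sum_{\zeta^r=1}\zeta^{k/l+a-b}.$$
Here $\lambda/\nu$ and $\mu/\nu$ are rim hooks of length $l$, in components $a$ and $b$. The average over $\zeta$ is $1$ when (7) holds and $0$ otherwise. ∎

By Corollary 4 and Lemma 5, a block with more than one element contains two distinct multipartitions that differ by moving a rim hook. It remains to identify the blocks with the $\sim_R$-classes.

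Call it a *transfer* to remove a rim hook from one component and add a rim hook of the same length and colour to a different component. For a transfer, the sum in Lemma 5 has exactly one term. So **transfers preserve the block**.

### 5.2. The case q = 1

A partition is determined by its multiset of contents. So $\lambda\sim_R\mu$ means two things:

- $\lambda^a=\mu^a$ whenever the value $Q_a$ is not repeated;
- for each repeated value $Q$, the components with $Q_a=Q$ have the same total size in $\lambda$ and in $\mu$.

Suppose $\lambda$ and $\mu$ differ in exactly one component. Then the colour condition in Lemma 5 is automatic, so $J(\lambda,\mu)$ has the same value as for $c=0$. That value is $0$, because $z=0$ when $c=0$.

Thus the blocks are generated by transfers, which take place between components with equal $Q_a$. These preserve $\sim_R$. Conversely, fix one component for each repeated value. By transferring single boxes we can empty this component, and then collect all boxes belonging to that value in its first row. The result depends only on the $\sim_R$-class, so each class is a block.

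### 5.3. The case q ≠ 1

Rim hooks of equal length and colour have the same residues. So each block lies in one $\sim_R$-class.

Conversely, let $\lambda\sim_R\mu$. Group the components according to the coset $Q_aq^{\mathbb Z}$. Residue equivalence holds in each group separately, and every move below takes place within one group. We therefore treat one group at a time and ignore the other components.

Let $e\in\{2,3,\dots,\infty\}$ be the order of $q$. A *runner* is the set of positions of a given component and colour. A *slide* moves a bead by $\pm e$ into a gap, so it stays on its runner. Sliding all beads down as far as possible gives the *core* $\bar\lambda$.

For a runner $R$, let $\lambda_R$ be obtained from $\bar\lambda$ by sliding the top bead of $R$ up until the size is again $|\lambda|$. If $e=\infty$, runners are single positions and we put $\lambda_R=\bar\lambda=\lambda$.

**Step 1: $\lambda$ and $\lambda_R$ lie in the same block.** We may assume $e<\infty$. We first show that two multipartitions obtained from the same $\nu$ by one upward slide each lie in the same block.

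- If the slides have the same colour and different components, the results differ by a transfer.
- Suppose they have the same component and different colours, and start at $x>y$. The results differ only in having beads at $\{x+e,y\}$ and at $\{x,y+e\}$. Exactly two configurations arise from both by lowering one bead, namely $\{x,y\}$ and $\{y+e,y\}$. For the first, the hooks start at $x$ and $y$ and have different colours. For the second, they start at $y+e$ and $y$ and have the same colour. So $J=\pm1$.
- In the remaining cases, pass through a slide on a runner that shares exactly one of component and colour with each of the two given runners. Such a runner exists because $e\ge2$, and its top bead can always slide up.

So we may slide any bead down, and then slide the top bead of $R$ up, without leaving the block. Repeat this until no bead other than the top bead of $R$ can slide down. The result is $\lambda_R$.

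**Step 2: making the cores equal.** Let $X$ be the set of beads of $\bar\lambda$ that are gaps of $\bar\mu$. Let $Y$ be the set of beads of $\bar\mu$ that are gaps of $\bar\lambda$. We show by induction on $|X|+|Y|$ that $\lambda$ and $\mu$ lie in the same block. If this number is $0$, then $\lambda_R=\mu_R$ and Step 1 applies. Otherwise we use three observations.

- No runner meets both $X$ and $Y$, because $\bar\lambda$ and $\bar\mu$ are cores. Thus $|X|+|Y|$ is the sum, over all runners, of the absolute difference between the bead counts of $\lambda$ and $\mu$. Beads are counted above a fixed, sufficiently low level.
- Each component contains equally many elements of $X$ and $Y$, because adding a box moves a bead within its component.
- Each colour occurs equally often in $X$ and $Y$. Indeed, adding a box of residue $\rho$ changes the colour of one bead from $\rho/q$ to $\rho$, slides preserve colours, and $\lambda\sim_R\mu$.

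Choose a component $a$ containing the **largest** number of elements of $X$. Choose $v\in Y$ in component $a$, and $v'\in X$ of the same colour. Then $v'$ lies in a component $b\ne a$. Let $u\mapsto u'$ be the translation from component $a$ to component $b$ that sends $v$ to $v'$. It preserves colours.

There is some $u\in X$ in component $a$ with $u'\notin X$. Otherwise component $b$, which also contains $v'$, would contain more elements of $X$ than component $a$. The four positions $u,v,u',v'$ lie on distinct runners. Since $u'\notin X$, it is a gap of $\bar\lambda$ or a bead of $\bar\mu$.

Suppose $u'$ is a gap of $\bar\lambda$. Then $\bar\lambda$ has beads at $u,v'$ and gaps at $v,u'$. Let $R$ be the runner of $u$, and let $t$ be the position of its top bead in $\lambda_R$. The position $t'$ lies at or above $u'$ on its runner, so it is a gap of $\lambda_R$. In $\lambda_R$, move two beads:
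$$t\to v,\qquad v'\to t'.$$
This is a transfer, so by Step 1 the result lies in the block of $\lambda$. The absolute difference of bead counts drops by one on each of the runners of $u$, $v$ and $v'$. It rises by at most one on the runner of $u'$. So $|X|+|Y|$ decreases.

Suppose instead that $u'$ is a bead of $\bar\mu$. Then $\bar\mu$ has beads at $v,u'$ and gaps at $u,v'$. Make the same move with $(\mu,v,u)$ in place of $(\lambda,u,v)$. Again the difference drops on the runners of $u$, $v$ and $v'$, so $|X|+|Y|$ decreases.

In both cases the new pair is residue equivalent, and the induction applies. This proves Proposition 2 and completes the proof of Theorem 1. ∎
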